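\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}

\title{Circle patterns with prescribed interstices from one convex functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhou's deformation theorem, which classifies circle patterns on closed hyperbolic surfaces by their primitive contact graph, their exterior intersection angles in $[0,\pi)$ and the conformal structures of their interstices. The radii and the metrics of the interstices are found together, as the minimum point of a convex functional. The proof uses no earlier circle pattern theorem and no approximation by packings.
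\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed connected oriented surface of genus $g>1$, and let $\mu$ be a hyperbolic metric on it. A \textbf{circle pattern} on $(S,\mu)$ is a finite family $\mathcal P=\{D_v\}$ of closed round disks. If two boundary circles meet at $p$, their exterior intersection angle is $\pi$ minus the angle between the two radii at $p$. The \textbf{interstices} are the components of the complement of $\bigcup D_v$. The \textbf{primitive contact graph} has the disks as vertices, and has one edge for each component of an intersection $D_v\cap D_w$ that lies in no third disk. Since disks need not be embedded in $S$, these notions are read in the universal cover, the hyperbolic disk $\D$. For embedded disks this changes nothing. General background is in \cite{Ste}.

Let $G$ be the 1-skeleton of a cellular decomposition $\mathscr D$ of $S$, with vertices, edges and faces $V,E,F$, and let $\Theta:E\to[0,\pi)$. The basic problem is to find all patterns with graph $G$ and angles $\Theta$. Following Zhou, a closed edge path $\gamma$, possibly with repetitions, is called \textbf{pseudo-Jordan} if it is the boundary of a simply connected component of $S\setminus\gamma$. The relevant condition is
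\begin{equation}\label{E-Z}
\sum\nolimits_{i=1}^s\Theta(e_i)<(s-2)\pi\quad\text{for every pseudo-Jordan path }e_1,\dots,e_s.
\end{equation}
For triangulations the answer is due to Thurston \cite[Chap.~13]{Thu} when $\Theta\le\pi/2$, and to Zhou in general; see \cite{Zhou1} and \cite[Theorem 1.2]{Zhou2}.

\begin{theorem}[Thurston, Zhou]\label{T-tri}
If $\mathscr D$ is a triangulation and \eqref{E-Z} holds, then up to isometry exactly one pair $(\mu,\mathcal P)$ has primitive contact graph $G$ and exterior intersection angles $\Theta$.
\end{theorem}

Faces with more than three sides bring in moduli. Brooks \cite{Br1,Br2} described them for quadrilateral faces. On the sphere, with non-obtuse angles, He-Liu \cite{HL} showed that the moduli are the conformal structures of the interstices; see also Huang-Liu \cite{HuL}, and Luo-Zhang \cite[\S2]{LZ} for an account of the tangent case through reflection groups. Zhou \cite{Zhou2} treated higher genus and all angles in $[0,\pi)$.

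To state his result, let $B$ be the open unit disk of the $z$-plane. Write the positively oriented boundary of a face $\alpha$ as $v_1,e_1,\dots,v_m,e_m$, where $e_i$ joins $v_i$ to $v_{i+1}$ and repetitions are allowed. By the Riemann mapping theorem, a conformal structure on an $m$-gon amounts to $m$ distinct points $z_1,\dots,z_m\in\partial B$ in counterclockwise order, up to automorphisms of $B$. These structures form the Teichm\"uller space of the $m$-gon. Let $T(G)$ be the product of these spaces over all faces. We write $\sigma_i\subset\partial B$ for the open arc from $z_{i-1}$ to $z_i$.

\begin{definition}\label{D-real}
Let $h\in T(G)$. A pair $(\mu,\mathcal P)$ \textbf{realizes} $(G,\Theta,h)$ if it has primitive contact graph $G$ and exterior intersection angles $\Theta$, and its interstices $I_\alpha$ correspond bijectively to the faces and carry the structures given by $h$. The last condition means that there are conformal homeomorphisms $f_\alpha:B\to I_\alpha$, continuous up to the boundary, with $f_\alpha(\sigma_i)\subset\partial D_{v_i}$ for all $i$. We call $f_\alpha(\sigma_i)$ a side and $f_\alpha(z_i)$ a corner.
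\end{definition}

Here, and whenever we work in $\D$, the disks and interstices are indexed equivariantly by the lifted vertices and faces.

\begin{theorem}[Zhou {\cite[Theorem 1.5]{Zhou2}}]\label{T-main}
Let $\mathscr D$ be any cellular decomposition of $S$, and let $\Theta:E\to[0,\pi)$ satisfy \eqref{E-Z}. Then every $h\in T(G)$ admits a pair $(\mu,\mathcal P)$ realizing $(G,\Theta,h)$, and this pair is unique up to isometry.
\end{theorem}

The only earlier proof known to us is Zhou's. It fills each face with a fine hexagonal packing, applies Theorem \ref{T-tri}, excludes degeneration with the collar theorem, and identifies the limit by the method of Rodin-Sullivan \cite{RS}. Uniqueness comes from a separate maximum principle with four cases. Theorem \ref{T-tri} in turn needs a study of obtuse three-circle configurations, a continuity argument, and a further argument for the contact graph.

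The proof below replaces all of this by one minimization. Put $x_v=\log\coth(r_v/2)$, where $r_v$ is the radius of $D_v$. The circle $\partial D_v$ then has geodesic curvature $\cosh x_v$. If the metric of an interstice has conformal factor $e^u$, its Liouville action contains the boundary term $\int\cosh(x_v)e^u$. This term is convex in $u$ and $x_v$ \emph{jointly}, and its derivative in $x_v$ is the angle that the side subtends at the center of $D_v$. After adding a convex term for each edge, we obtain a functional whose critical points are the required patterns. Convexity gives uniqueness, and \eqref{E-Z} gives coercivity. Tangent, acute and obtuse intersections are handled together, and Theorem \ref{T-tri} comes out as a special case. The outside tools are basic Sobolev theory, regularity for the linear Neumann problem, and classical function theory.

Several ingredients are borrowed. The variational approach to circle packings is due to Colin de Verdi\`ere \cite{CdV}. The edge term, and the device of letting $x_v$ range over all of $\R$, are from Bobenko-Springborn \cite{BS}. Minimizing the Liouville action with fixed curvatures is classical; see Troyanov \cite{Tro}, and Cercl\'e \cite{Cer} for corners of positive angle. Liouville's equation on an interstice also underlies the maximum principles of \cite{HL,Zhou2}, and the splitting of the angle at a center into sectors and triangles appears in \cite{Zhou2}. The count in Lemma \ref{L-count} is essentially Thurston's. Our treatment of corners follows Schwarz's theory of circular polygons \cite[Chap.~V]{Neh}; more general boundary singularities were classified by G\'alvez-Jim\'enez-Mira \cite{GJM}. What we add is the coupling of the two functionals, its coercivity, and a short argument for the contact graph.

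Section 2 treats a single edge and a single face. Section 3 describes the gluing and minimizes the functional. Theorem \ref{T-main} is proved in Section 4. The two appendices contain the proofs of the lemmas on corners and on contacts.

\section{Preliminaries}

From now on $G$, $\Theta$ and $h$ are fixed, and \eqref{E-Z} is assumed. The letters $c,C$ denote positive constants. Radii $r_v>0$ are encoded by $x_v=\log\coth(r_v/2)>0$, so that
\begin{equation}\label{E-x}
\cosh x_v=\coth r_v,\qquad \sinh x_v=1/\sinh r_v.
\end{equation}

\subsection{Two-circle configurations}
For an edge $e=[v,w]$, take two disks with centers $c_v,c_w$ and radii $r_v,r_w$ whose boundaries meet at a point $p$ with exterior angle $\Theta(e)$. We call $c_vpc_w$ the \textbf{triangle of $e$}. Its angle at $p$ is $\pi-\Theta(e)$, so it reduces to a segment when $\Theta(e)=0$. If $\vartheta$ is its angle at $c_v$, then the arc $\partial D_v\cap D_w$ has central angle $2\vartheta$. Define
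\[
\beta_e(t)=2\arg\big(1+e^{t+i\Theta(e)}\big)-\Theta(e)=2\arctan\Big(\tan\frac{\Theta(e)}2\tanh\frac t2\Big)
\]
and $L_e(t)=\int_0^t\beta_e$. The function $\beta_e$ is odd and nondecreasing, so $L_e$ is even and convex.

\begin{lemma}\label{L-edge}
We have $2\vartheta=\beta_e(x_v+x_w)+\beta_e(x_v-x_w)$. Moreover, for all real $x_v,x_w$,
\begin{equation}\label{E-edge}
L_e(x_v+x_w)+L_e(x_v-x_w)\ge2\Theta(e)\max\{|x_v|,|x_w|\}-C.
\end{equation}
\end{lemma}

\begin{proof}
Place $p=0$, $c_v=-e^{-x_v}$ and $c_w=e^{-x_w+i\Theta(e)}$ in $\D$. The isometry $z\mapsto(z-c_v)/(1-c_vz)$ sends $c_v$ to $0$ and $p$ to the positive axis. Taking the argument of the image of $c_w$ gives
\[
\vartheta=\arg\big(1+e^{x_v-x_w+i\Theta(e)}\big)-\arg\big(1+e^{-x_v-x_w+i\Theta(e)}\big),
\]
which is the first claim. As $t\to+\infty$, $\beta_e(t)$ tends to $\Theta(e)$ exponentially fast. Hence $L_e(t)\ge\Theta(e)|t|-C$, and \eqref{E-edge} follows.
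\end{proof}

\subsection{Multi-circle configurations}
Fix a face $\alpha$, and put $B^*=\overline B\setminus\{z_1,\dots,z_m\}$ and $a_i=\Theta(e_i)/\pi\in[0,1)$. For $\eta$ near $0$ in the upper half-plane, set
\[
\psi_a(\eta)=\eta^a\quad(0<a<1),\qquad\psi_0(\eta)=1/\log\eta.
\]
The next definition describes an interstice intrinsically, without asking it to be embedded.

\begin{definition}\label{D-poly}
A metric $\lambda|dz|$ on $B^*$ is a \textbf{polygon metric} with radii $r_{v_i}$ if it is the pull-back of the hyperbolic metric by a holomorphic immersion $f:B^*\to\D$ with the following properties.
\begin{itemize}
\item[$(i)$] $f$ maps $\sigma_i$ into a circle of radius $r_{v_i}$, and maps the nearby points of $B$ to the outside of that circle.
\item[$(ii)$] Near $z_i$ we have $f=M\circ\psi_{a_i}\circ\eta$. Here $M$ is a M\"obius map with $M(0)\in\D$, and $\eta$ is a conformal coordinate centered at $z_i$ in which $B$ is the upper half-plane.
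\end{itemize}
\end{definition}

In the coordinate $\eta^{a_i}$ (or $\log\eta$ if $a_i=0$), the two circles at $z_i$ are the lines bounding a sector of angle $\Theta(e_i)$ (or a strip). By $(i)$, their disks are the half-planes outside it. So these disks have exterior angle $\Theta(e_i)$, and $f$ maps a neighborhood of $z_i$ in $\overline B$ homeomorphically onto a corner of the region outside them.

\begin{lemma}\label{L-int}
If $(\mu,\mathcal P)$ realizes $(G,\Theta,h)$, then each $f_\alpha$ induces a polygon metric.
\end{lemma}

\begin{proof}
Schwarz reflection gives $(i)$. For $(ii)$, choose a M\"obius map $N$ that takes the complement of $D_{v_i}\cup D_{v_{i+1}}$ to the sector $0<\arg<\pi a_i$ and the corner to $0$. If $a_i=0$, take it instead to the strip $0<\operatorname{Im}<\pi$, with the corner at the left end. Put $\eta=(N\circ f_\alpha)^{1/a_i}$, respectively $\eta=\exp(N\circ f_\alpha)$. Near $z_i$, this function maps $B$ into the upper half-plane and $\partial B$ into $\R$, and it tends to $0$ at $z_i$. By reflection it is a conformal coordinate.
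\end{proof}

The boundary of $\alpha$ is pseudo-Jordan, so
\[
\kappa=\sum\nolimits_{i=1}^m\big(\pi-\Theta(e_i)\big)-2\pi>0.
\]
We write metrics on $B$ in the form
\[
\lambda=\omega e^u,\qquad\omega(z)=\prod\nolimits_{i=1}^m|z-z_i|^{a_i-1}\ge2^{-m}.
\]
Let $\partial_n$ be the outward normal derivative. The geodesic curvature of $\partial B$ is $(1+\partial_n\log\lambda)/\lambda$. Since $\partial_n\log|z-z_i|=1/2$ on $\partial B$, we have $1+\partial_n\log\omega=-\kappa/2\pi$. So $\lambda|dz|$ has curvature $-1$, and each $\sigma_i$ has geodesic curvature $-\coth r_{v_i}$, exactly when
\begin{equation}\label{E-pde}
\Delta u=\lambda^2\ \text{ in }B,\qquad\partial_nu=\frac\kappa{2\pi}-\lambda\cosh x_{v_i}\ \text{ on }\sigma_i.
\end{equation}
Let $\bar u$ denote the mean of $u$ over $\partial B$. All integrals are taken with respect to Euclidean area or length. We call $u\in H^1(B)$ a \textbf{weak solution} if $\int_B\lambda^2$ and $\int_{\partial B}\lambda$ are finite and
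\begin{equation}\label{E-weak}
\int_B\big(\nabla u\cdot\nabla\varphi+\lambda^2\varphi\big)+\sum_i\cosh x_{v_i}\int_{\sigma_i}\lambda\varphi-\kappa\bar\varphi=0
\end{equation}
for all bounded $\varphi\in H^1(B)$ that are smooth on $B^*$.

\begin{lemma}\label{L-weak}
If $\omega e^u|dz|$ is a polygon metric, then $u$ is a weak solution. If $\omega e^{\tilde u}|dz|$ is a second one, with any radii, then $u-\tilde u$ is bounded.
\end{lemma}

\begin{proof}
The function $u$ satisfies \eqref{E-pde}. Insert $(ii)$ into $\lambda=2|f'|/(1-|f|^2)$. Near $z_i$ this gives
\[
u=J(z,\eta^{a_i})\quad(a_i>0),\qquad u=-2\log|\log\eta|+J(z,1/\log\eta)\quad(a_i=0),
\]
with $J$ smooth near $(z_i,0)$. Put $\rho=|z-z_i|$. Then $u$ is bounded in the first case, and $u+2\log|\log\rho|$ is bounded in the second. So $u-\tilde u$ is bounded, and the area and length are finite. In both cases $|\nabla u|=O\big(1/(\rho|\log\rho|)\big)$, whence $u\in H^1(B)$. Now apply Green's formula on $B$ minus the disks of radius $\rho$ about the $z_i$. The small arcs contribute $O(1/|\log\rho|)$, and \eqref{E-weak} follows as $\rho\to0$.
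\end{proof}

The converse is proved in Appendix 1.

\begin{lemma}[Corner lemma]\label{L-corner}
Suppose that all $x_{v_i}$ are positive. If $u$ is a weak solution that is bounded above, then $\omega e^u|dz|$ is a polygon metric with radii $r_{v_i}$.
\end{lemma}

\section{A convex functional}

We now add the index $\alpha$ to the objects belonging to a face.

\subsection{Gluing construction}\label{S-glue}
Suppose we are given radii $r_v$ and, for each face, a polygon metric with these radii. Let $\ell_{\alpha,i}=\int_{\sigma_{\alpha,i}}\lambda_\alpha$ be the lengths of the sides. Attach to each side of $\overline B$ the hyperbolic sector of radius $r_{v_i}$ and arc length $\ell_{\alpha,i}$. By \eqref{E-x}, its central angle is $\ell_{\alpha,i}\sinh x_{v_i}$. Between the two radii ending at $z_i$, insert the triangle of $e_i$.

The result is a topological disk bounded by $m$ geodesic segments, and the length of the $i$-th segment depends only on $e_i$ and the radii. We glue these disks in the pattern of $\mathscr D$ and obtain a surface which we identify with $S$.

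This surface is smooth and hyperbolic along the sides, by Definition \ref{D-poly}$(i)$. The same holds at the corners. Indeed, by $(ii)$, the polygon, the two sectors and the triangle fit together there as they do in the two-circle configuration. They fill a neighborhood of $p$ if $\Theta(e_i)>0$, and a half-neighborhood bounded by the segment $c_vc_w$ if $\Theta(e_i)=0$. So the only possible singularities are cone points at the centers $c_v$. By Lemma \ref{L-edge}, the curvature at $c_v$ is
\begin{equation}\label{E-k}
k(v)=2\pi-\sinh x_v\sum_{v_{\alpha,i}=v}\ell_{\alpha,i}-\sum_{e=[v,w]}\big(\beta_e(x_v+x_w)+\beta_e(x_v-x_w)\big).
\end{equation}
The sums run over the sides labeled $v$ and the edges at $v$, with a loop counted twice.

The following lemma is proved in Appendix 2.

\begin{lemma}[Contact lemma]\label{L-contact}
If $k(v)=0$ for all $v$, then the glued metric and the disks of radius $r_v$ about the points $c_v$ realize $(G,\Theta,h)$.
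\end{lemma}

\subsection{Direct method}
For $x\in\R^V$, with no restriction on signs, and $u=(u_\alpha)\in H^1(B)^F$, put $\lambda_\alpha=\omega_\alpha e^{u_\alpha}$ and define
\[
\mathcal E_\alpha(u_\alpha,x)=\frac12\int_B\big(|\nabla u_\alpha|^2+\lambda_\alpha^2\big)+\sum_i\cosh x_{v_{\alpha,i}}\int_{\sigma_{\alpha,i}}\lambda_\alpha-\kappa_\alpha\bar u_\alpha,
\]
\[
\Phi(u,x)=\sum_{\alpha\in F}\mathcal E_\alpha(u_\alpha,x)+\sum_{e=[v,w]\in E}\big(L_e(x_v+x_w)+L_e(x_v-x_w)\big)-2\pi\sum_{v\in V}x_v.
\]
The value $+\infty$ is allowed. It is not the only value, as one sees by taking $u_\alpha=-2\sum_i\log\log(6/|z-z_{\alpha,i}|)$. The functional has two key properties.

\begin{itemize}
\item[$\langle a\rangle$] \emph{$\Phi$ is strictly convex where it is finite.} Every term is convex, because $2\cosh(x)e^u=e^{u+x}+e^{u-x}$. Along a segment on which $u$ varies, the terms $\int\lambda_\alpha^2$ make the convexity strict. If only $x$ varies, the terms $\cosh x_v$ do.
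\item[$\langle b\rangle$] \emph{Its first variation gives our equations.} Where $\Phi$ is finite, we have $\partial\Phi/\partial x_v=-k(v)$, with $k(v)$ given by \eqref{E-k}. By dominated convergence, the derivative with respect to $u_\alpha$ in a bounded direction $\varphi$ is the left side of \eqref{E-weak}.
\end{itemize}

For $A\subset V$, let $E(A)$ and $F(A)$ be the sets of edges and faces with a vertex in $A$, and put
\[
\delta(A)=\sum_{\alpha\in F(A)}\kappa_\alpha+2\sum_{e\in E(A)}\Theta(e)-2\pi|A|.
\]

\begin{lemma}\label{L-count}
If $A\neq\emptyset$, then $\delta(A)>0$.
\end{lemma}

\begin{proof}
The open cells in $A$, $E(A)$ and $F(A)$ form an open set $W\subset S$, with $\chi(W)=|A|-|E(A)|+|F(A)|$. Since $\delta$ is additive over the components of $W$, we may assume that $W$ is connected. Each edge of $E(A)$ occurs twice in the boundaries of the faces of $F(A)$. List the other edges of these boundaries, with multiplicity, as $e_1,\dots,e_s$. Then
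\[
\delta(A)=\sum\nolimits_{i=1}^s\big(\pi-\Theta(e_i)\big)-2\pi\chi(W).
\]
If $s=0$, then $W$ is $S$ minus a finite set, so $\chi(W)<0$. If $s>0$ and $\chi(W)\le0$, the claim is clear. In the remaining case $W$ is an open disk. The $e_i$, in their order along its boundary, then form a pseudo-Jordan path, and \eqref{E-Z} applies.
\end{proof}

\begin{proposition}\label{P-min}
$\Phi$ attains its minimum.
\end{proposition}

\begin{proof}
Fix a face $\alpha$. Let $X_\alpha$ be the largest $|x_v|$ among its vertices, attained at the label of a side $\sigma$. Put $t_\alpha=\bar u_\alpha+X_\alpha$, and let $\|\cdot\|$ be the norm of $L^2(B)$. By the trace and Poincar\'e inequalities, the mean of $u_\alpha$ over $\sigma$ is at least $\bar u_\alpha-C\|\nabla u_\alpha\|$. Jensen's inequality and the elementary bound $ce^y\ge2\kappa_\alpha\max\{y,0\}-C$ therefore give
\[
\cosh X_\alpha\int_\sigma\lambda_\alpha\ \ge\ c\,e^{t_\alpha-C\|\nabla u_\alpha\|}\ \ge\ 2\kappa_\alpha\max\{t_\alpha,0\}-C\|\nabla u_\alpha\|-C.
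\]
Since $-\kappa_\alpha\bar u_\alpha=\kappa_\alpha X_\alpha-\kappa_\alpha t_\alpha$, we obtain
\begin{equation}\label{E-face}
\mathcal E_\alpha\ge\tfrac14\|\nabla u_\alpha\|^2+\kappa_\alpha|t_\alpha|+\kappa_\alpha X_\alpha-C.
\end{equation}
Next, Lemma \ref{L-count} yields
\begin{multline*}
\sum_\alpha\kappa_\alpha X_\alpha+2\sum_{e=[v,w]}\Theta(e)\max\{|x_v|,|x_w|\}-2\pi\sum_v|x_v|\\
=\int_0^\infty\delta\big(\{v:|x_v|>\tau\}\big)\,d\tau\ \ge\ c\max_v|x_v|.
\end{multline*}
Together with \eqref{E-edge} and \eqref{E-face}, this shows that
\[
\Phi(u,x)\ge\sum\nolimits_\alpha\Big(\tfrac14\|\nabla u_\alpha\|^2+\kappa_\alpha|t_\alpha|\Big)+c\max_v|x_v|-C.
\]
So a minimizing sequence is bounded in $H^1(B)^F\times\R^V$. Pass to a weakly convergent subsequence. By the compactness of the embeddings of $H^1(B)$ in $L^2(B)$ and $L^2(\partial B)$, we may assume that the $u_\alpha$ converge almost everywhere on $B$ and on $\partial B$. The Dirichlet integral is weakly lower semicontinuous, Fatou's lemma applies to the exponential terms, and the other terms converge. Hence the limit is a minimum point.
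\end{proof}

\section{Proof of the main result}

\begin{proof}[\textbf{Proof of Theorem \ref{T-main}}]
\textbf{\textsl{Existence part.}} Let $(u,x)$ minimize $\Phi$. By $\langle b\rangle$, each $u_\alpha$ is a weak solution and $k(v)=0$ for all $v$. If $x_v\le0$, then $\sinh x_v\le0$ and
\[
\beta_e(x_v+x_w)+\beta_e(x_v-x_w)=\beta_e(x_w+x_v)-\beta_e(x_w-x_v)\le0,
\]
so that $k(v)\ge2\pi$. Hence all $x_v$ are positive, and they define radii $r_v$.

Each $u_\alpha$ is bounded above. To see this, choose $K$ with $2^{-m}e^K\ge\kappa_\alpha/2\pi$, and replace $u_\alpha$ by $\min\{u_\alpha,K\}$. The Dirichlet integral does not increase. The two boundary terms of $\mathcal E_\alpha$ together decrease by at least
\[
\Big(2^{-m}e^K-\frac{\kappa_\alpha}{2\pi}\Big)\int_{\partial B}\max\{u_\alpha-K,0\}\ \ge\ 0.
\]
The area term decreases strictly unless $u_\alpha\le K$ almost everywhere. So $u_\alpha\le K$ by minimality.

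By Lemma \ref{L-corner}, the $\lambda_\alpha|dz|$ are polygon metrics. Lemma \ref{L-contact} now gives the required pair.

\smallskip
\textbf{\textsl{Rigidity part.}} Let $(\mu,\mathcal P)$ realize $(G,\Theta,h)$. Its radii define $x$, and by Lemma \ref{L-int} its interstices define $u$. We check that $k(v)=0$. Follow $\partial D_v$ clockwise in $\D$. Each side on it ends where the circle enters a neighboring disk $D_w$, and the side of the face across the edge $[v,w]$ begins where the circle leaves $D_w$. So the sides and the arcs $\partial D_v\cap D_w$ form a loop that runs monotonically around $\partial D_v$. A point of a side lies on none of these arcs, since it would then be interior to a disk or be a corner. It is also covered only once by the sides, because the $f_\alpha$ are injective on $B$ and have disjoint images. Thus the loop goes around exactly once, and its central angles add up to $2\pi$. This says that $k(v)=0$.

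Let $(\tilde\mu,\tilde{\mathcal P})$ be a second realization, with data $(\tilde u,\tilde x)$. By Lemma \ref{L-weak}, $\Phi$ is finite at both points, and $\tilde u_\alpha-u_\alpha$ is an admissible test function in \eqref{E-weak} at both. By $\langle b\rangle$, the restriction of $\Phi$ to the segment between the two points has derivative zero at both ends. By $\langle a\rangle$, it follows that $(u,x)=(\tilde u,\tilde x)$.

For each lifted face $\alpha$, the maps $f_\alpha$ and $\tilde f_\alpha$ thus induce the same metric. So $\tilde f_\alpha=\gamma_\alpha\circ f_\alpha$ for an orientation-preserving isometry $\gamma_\alpha$ of $\D$. An arc determines its circle, so $\gamma_\alpha(D_v)=\tilde D_v$ for every vertex $v$ of $\alpha$. If two faces share an edge $[v,w]$, their isometries agree at the distinct points $c_v,c_w$ and hence coincide. Therefore one isometry carries every $D_v$ to $\tilde D_v$. Both patterns are equivariant, so it conjugates the two deck actions and descends to an isometry from $(\mu,\mathcal P)$ to $(\tilde\mu,\tilde{\mathcal P})$.
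\end{proof}

\section{Appendix 1: Corner lemma}

We use the standard local regularity theorem for the Neumann problem \cite[Theorem 4.18]{McL}, in the following form. Let $\Omega$ be a disk or a strip. Let $O'\Subset O$ be open disks or rectangles, and put $R=\Omega\cap O$ and $R'=\Omega\cap O'$. Suppose that $U\in H^1(R)$ weakly satisfies $\Delta U=p$ in $R$ and $\partial_nU=q$ on $\partial\Omega\cap O$, where $p\in H^{j-1}(R)$, $q\in H^j(R)$ and $j\ge1$. Then $U\in H^{j+1}(R')$ and
\begin{equation}\label{E-reg}
\|\nabla U\|_{H^j(R')}\le C\big(\|p\|_{H^{j-1}(R)}+\|q\|_{H^j(R)}+\|\nabla U\|_{L^2(R)}\big).
\end{equation}
(The usual estimate is applied to $U$ minus its mean.)

Suppose that $U\le K$. By the chain rule and the Sobolev embedding, the $H^j$ norms of $e^U$ and $e^{2U}$ are bounded in terms of $K$ and $\|\nabla U\|_{H^{j-1}}$. So \eqref{E-reg} can be iterated when $p$ and $q$ are combinations of $1,e^U,e^{2U}$ with fixed smooth coefficients. In that case $U$ is smooth, and
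\begin{itemize}
\item[$(*)$] every derivative of $U$ of positive order is bounded on $R'$ in terms of $K$ and $\|\nabla U\|_{L^2(R)}$.
\end{itemize}

\begin{proof}[\textbf{Proof of Lemma \ref{L-corner}}]
By the above, $u$ is smooth on $B^*$ and satisfies \eqref{E-pde}. So $\lambda|dz|$ has curvature $-1$. Since $B^*$ is simply connected, the metric has a holomorphic developing map $f:B^*\to\D$. The geodesic curvature of $\sigma_i$ is the constant $-\coth r_{v_i}$, which gives Definition \ref{D-poly}$(i)$.

To prove $(ii)$, fix $z_i$ and put $a=a_i$. Let $\xi$ be a M\"obius map of $B$ onto the upper half-plane with $\xi(z_i)=0$. In the coordinate $\zeta=s+it=\log\xi$, a neighborhood of the corner is a half-strip $s<s_0$, $0\le t\le\pi$. The metric is $e^U|d\zeta|$, where
\[
U=u+as+b(\xi)
\]
with $b$ smooth near $\xi=0$. Hence $U$ is bounded above on the half-strip, and $\nabla(U-as)$ is square integrable there, by the conformal invariance of the Dirichlet integral. Moreover $\Delta U=e^{2U}$, and $\partial_nU$ is a constant multiple of $e^U$ on each of the two boundary lines.

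Apply $(*)$ to the translates of a fixed rectangle. It shows that all derivatives of $U$ of positive order are bounded as $s\to-\infty$. On these translates $\nabla(U-as)$ tends to $0$ in $L^2$, and therefore in $C^1$ by the Arzel\`a-Ascoli theorem. From $e^U=2|f_\zeta|/(1-|f|^2)$ we find that the Schwarzian derivative satisfies
\[
Q:=\{f,\zeta\}=2\big(U_{\zeta\zeta}-U_\zeta^2\big)\longrightarrow-a^2/2\qquad(s\to-\infty).
\]
Also, $Q$ is real on the two boundary lines, because $f$ maps them into circles. By reflection and Riemann's removable singularity theorem, $Q$ is a holomorphic function of $\xi$ near $0$, with real Taylor coefficients and constant term $-a^2/2$.

Up to a M\"obius map, $f$ is the ratio of any two independent solutions of $y_{\zeta\zeta}+\frac12Qy=0$. In the variable $\xi$, this equation has a regular singular point at $0$, with exponents $\pm a/2$. Their difference lies in $[0,1)$. So the method of Frobenius \cite[Chap.~4]{CL} gives two solutions whose ratio is
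\[
\xi^ae^{aH(\xi)}\quad(a>0),\qquad\frac1{\log\xi+H(\xi)}\quad(a=0),
\]
where $H$ is a convergent power series with real coefficients. With $\eta=\xi e^{H(\xi)}$, this ratio is $\psi_a(\eta)$. Thus $f=M\circ\psi_a\circ\eta$ for a M\"obius map $M$. Finally, $M(0)$ is the limit of $f$ along $\sigma_i$. It therefore lies on a circle of radius $r_{v_i}$, and so in $\D$.
\end{proof}

\section{Appendix 2: Contact lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{L-contact}}]
The glued surface is closed and hyperbolic. So its universal cover is $\D$, tiled by the lifted polygons, sectors and triangles. Let $d$ be the hyperbolic distance, and let $\mathrm{St}(v)$ be the union of the closed sectors and triangles with vertex $c_v$. We must show that the disks do not overlap the polygons and make no further primitive contacts. We compare the disks through the depth $r_v-d(y,c_v)$ of a point $y$, as one does for additively weighted Voronoi diagrams.

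\smallskip
\emph{Claim. If $y\in D_v$, and no disk gives $y$ a greater depth than $D_v$ does, then $y\in\mathrm{St}(v)$.}

\smallskip
Follow the segment from $c_v$ to $y$. If it starts in a sector, it stays there. Otherwise it starts in a nondegenerate triangle $c_vpc_w$. Suppose that $y$ is not in this triangle. Then the segment leaves it at a point $q$ of the side $pc_w$, and $q\ne p$ because $d(c_v,y)\le r_v$. Hence $d(c_v,q)+d(q,p)>r_v$, and
\begin{align*}
r_w-d(y,c_w)&\ge r_w-d(c_w,q)-d(q,y)=d(q,p)-d(q,y)\\
&>r_v-d(c_v,q)-d(q,y)=r_v-d(y,c_v).
\end{align*}
This contradiction proves the claim.

\smallskip
\emph{The interstices.} Each point lies in only finitely many disks. So the claim shows that the disks are covered by the sectors and triangles. Conversely, each sector lies in its disk. The triangle $c_vpc_w$ lies in $D_v\cup D_w$, since the convex function $d(\cdot,c_v)+d(\cdot,c_w)$ is at most $r_v+r_w$ at its three vertices. Therefore the interstices are exactly the open polygons, and they carry the structures $h$.

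\smallskip
\emph{The edges of $G$ are primitive.} A boundary point of an interstice lies in no open disk. So by the claim it can lie in $D_v$ only if it lies in $\mathrm{St}(v)$. It follows that a point of a side lies in just one disk, and that a corner belonging to the edge $[v,w]$ lies only in $D_v$ and $D_w$. Thus $D_v\cap D_w$ lies in no third disk. The exterior angle is $\Theta([v,w])$ by construction. Distinct edges give distinct pairs of disks, since the lifted edges are distinct geodesic segments between centers.

\smallskip
\emph{No other contact is primitive.} Let $v,w$ be distinct non-adjacent vertices whose disks meet. Each of the circles $\partial D_v$ and $\partial D_w$ has a point lying in no other disk. So neither disk contains the other, and $\gamma=\partial D_v\cap D_w$ is an arc or a point. By construction, $\partial D_v$ consists alternately of sides and of the arcs cut out by the neighbors of $v$. We have just seen that $\gamma$ avoids the sides and the corners on $\partial D_v$. Being connected, it lies in $D_{w'}$ for a single neighbor $w'$ of $v$, and $w'\neq w$.

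If $\gamma$ is a point, then $D_v\cap D_w=\gamma\subset D_{w'}$. Otherwise its endpoints cut $\partial D_w$ into the arc $\gamma'=\partial D_w\cap D_v$ and a complementary arc. The connected set $\partial D_w\cap D_{w'}$ contains both endpoints, so it contains one of these two arcs. It cannot contain the complementary one, for then $\partial D_w\subset D_v\cup D_{w'}$. Hence $D_{w'}$ contains $\gamma\cup\gamma'$, which is the boundary of $D_v\cap D_w$. By convexity, $D_v\cap D_w\subset D_{w'}$. So the primitive contact graph is $G$.
\end{proof}

\end{document}
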